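# Cyclic sieving of finite flag varieties by reduction to the identity element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berget and Huang proved that each maximal torus of $\mathrm{GL}_n(\mathbb F_q)$ exhibits cyclic sieving on each Grassmannian and partial flag variety, with explicit polynomials. We give a short, self-contained proof for the same polynomials, including the refined form of the theorem. A Lucas-type identity writes the value of such a polynomial at roots of unity as a product of values at $1$, with $q$ replaced by powers of $q$. Primary decomposition factors the set of fixed flags in the same way. This reduces the theorem to the identity element, where it is Gaussian elimination.

## 1. Introduction

Let $\alpha=(\alpha_1,\dots,\alpha_\ell)$ be a composition of $n$. The torus $T_\alpha=\prod_r\mathbb F_{q^{\alpha_r}}^\times$ acts by multiplication on
$$V=V_1\oplus\dots\oplus V_\ell,\qquad V_r=\mathbb F_{q^{\alpha_r}},$$
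and hence on flags of $\mathbb F_q$-subspaces of $V$. A finite $T_\alpha$-set and a polynomial $X(t_1,\dots,t_\ell)$ exhibit *cyclic sieving* with respect to embeddings $\omega_r:\mathbb F_{q^{\alpha_r}}^\times\hookrightarrow\mathbb C^\times$ if every $u\in T_\alpha$ has exactly $X(\omega_1(u_1),\dots,\omega_\ell(u_\ell))$ fixed points.

**Previous results.** Reiner, Stanton and White [RSW, §9] proved cyclic sieving on flag varieties for $\alpha=(n)$, using the $(q,t)$-multinomial coefficient. Reiner and Stanton [RS, §§5, 8] expanded that coefficient as a sum over partitions or permutations, and Hivert and Reiner [HR] generalized the expansion. Berget and Huang treated every $\alpha$, for Grassmannians [BH, Theorem 2.5] and for partial flag varieties [BH, Theorem 4.3]. They also refined both results to certain unions of Schubert cells [BH, Corollary 3.7, Remark 4.5].

Theirs is the only proof I know for general $\alpha$. It represents $u$ by companion matrices (Lemma 3.1, Corollary 3.2) and puts fixed flags into block echelon form (Lemmas 3.3, 4.2, 4.4). It counts the off-diagonal blocks as solutions of matrix equations $AX=XB$, using the Cecioni–Frobenius theorem (Lemmas 3.5, 3.6). For the diagonal blocks it quotes [RSW] and [RS].

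**What is new.** The theorem is Berget and Huang's, and the contribution here is the proof. Its main step is Proposition 3, an elementary identity valid for every integer $q\ge2$, which reduces the theorem to the case $u=1$ over extension fields. The action of $u$ then takes one paragraph of linear algebra.

We use no companion matrices, block echelon forms, matrix equations or Cecioni–Frobenius theorem, and we do not assume the case $\alpha=(n)$. The only algebraic inputs are Gaussian elimination and the Chinese remainder theorem. Grassmannians, flags and the refinements are handled together.

Three ingredients are known, and we prove each in full. Lemma 2 and the recursion behind it come from [RS, HR]. The evaluation (9) is from [RSW]. Primary decomposition of invariant subspaces is classical [BF]; see [Ram, §2] for its use in counting invariant flags.

## 2. The theorem

### The polynomials

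We recall the weights of [BH]. They make sense for every integer $q\ge 2$, and we add a superscript $(q)$ when $q$ varies. Put
$$[x,y]=\frac{x^q-y^q}{x-y}=\sum_{i=0}^{q-1}x^iy^{q-1-i},\qquad\text{so that }[1,1]=q.$$

*Diagrams.* Let $\lambda$ be a Young diagram in the top left corner of a box with $h$ rows. The cell $(i,j)$ lies in column $i$ from the left and row $j$ from the bottom of the box, both counted from $0$. Set
$$\operatorname{wt}_h(\lambda;t,y)=\prod_{(i,j)\in\lambda}\bigl[t^{q^{i+j}},\,y^{q^{i+h}}\bigr].\tag{1}$$
Write $R_{h,c}(t,y)$ for the weight of the full rectangle with $h$ rows and $c$ columns.

*Words.* All words have distinct integer letters. Given a word $vv'$, index rows by the letters of $v$, increasing upwards, and columns by the letters of $v'$, increasing to the right. Let $\lambda(v,v')$ be the diagram of cells whose row letter exceeds their column letter. The empty word has weight $1$. If $w=vzv'$, where $z$ is the least letter and $v$ has length $k$, set
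$$\operatorname{wt}(w;t)=\operatorname{wt}_k\bigl(\lambda(v,zv');t,t\bigr)\,\operatorname{wt}(v;t)\,\operatorname{wt}\bigl(v';t^{q^{k+1}}\bigr).\tag{2}$$
This is the tree weight of [BH, §4.3], split at the root: their statistics $\ell$ and $r$ equal $k-j$ and $i$ at the cell $(i,j)$. It has one bracket for each inversion and depends only on the relative order of the letters.

If $v$ and $v'$ are increasing and $v$ has length $k$, then
$$\operatorname{wt}(vv';t)=\operatorname{wt}_k\bigl(\lambda(v,v');t,t\bigr).\tag{3}$$
Indeed, if the least letter begins $v'$, this is (2). If it begins $v$, deleting it removes an empty bottom row. Each side of (3) then equals the same expression for the shorter word at $t^q$, and induction applies.

*Flag weights.* Let $\beta=(\beta_1,\dots,\beta_m)$ be a weak composition of $n$. Let $W^\beta$ be the set of permutations of $1,\dots,n$ that consist of $m$ increasing *blocks* of lengths $\beta_1,\dots,\beta_m$. Cut $\{1,\dots,n\}$ into consecutive intervals $A_1,\dots,A_\ell$ of sizes $\alpha_1,\dots,\alpha_\ell$.

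The *type* of $w\in W^\beta$ is the matrix $B=(b_{ra})$, where $b_{ra}$ counts the letters of $A_r$ in block $a$. Its row sums are $\alpha$ and its column sums are $\beta$. Let $w^{(r)}$ be the subword of $w$ on the letters of $A_r$, and define
$$\operatorname{wt}(w;\alpha)=\prod_r\operatorname{wt}(w^{(r)};t_r)\prod_{r>s,\ a<a'}R_{b_{ra},\,b_{sa'}}(t_r,t_s),\qquad X_B=\sum_{w\text{ of type }B}\operatorname{wt}(w;\alpha).\tag{4}$$
Again $\operatorname{wt}(w;\alpha)$ has one bracket for each inversion of $w$. (Section 4 notes a misprint in the corresponding display of [BH].)

### The sets

Let $\mathrm{Fl}(\beta)$ be the set of flags $0=F_0\subseteq\dots\subseteq F_m=V$ with $\dim F_a/F_{a-1}=\beta_a$. A flag $F$ *induces* a flag on each $V_r$, whose $a$-th member is the projection of $F_a\cap(V_1\oplus\dots\oplus V_r)$ to $V_r$. The *type* of $F$ is the matrix whose $r$-th row lists the dimension jumps of this induced flag. The torus preserves types.

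This definition makes sense for any ordered direct sum of vector spaces over a finite field $K$. Concatenate bases of the summands and row reduce a flag, taking last nonzero coordinates as pivots. The pivots spell a permutation $w\in W^\beta$ of the same type as the flag, and the reduced matrix has one free entry for each inversion of $w$. This is the usual decomposition into Schubert cells, and it gives
$$\#\{\text{flags of type }B\text{ over }K\}=\sum_{w\text{ of type }B}|K|^{\operatorname{inv}(w)}=X_B^{(|K|)}(1,\dots,1).\tag{5}$$

### The statement

An *orbit* will always mean a cycle of the map $z\mapsto z^q$ on $\mathbb C^\times$. Call the embeddings $\omega_r$ *compatible* if, for all $u\in T_\alpha$ and all $r,s$, the elements $u_r,u_s$ have the same minimal polynomial over $\mathbb F_q$ exactly when $\omega_r(u_r),\omega_s(u_s)$ lie in the same orbit.

Compatible embeddings exist: place all the fields $\mathbb F_{q^{\alpha_r}}$ in one finite extension $L$ of $\mathbb F_q$ and restrict a single embedding $L^\times\hookrightarrow\mathbb C^\times$. Compatibility is used tacitly in [BH, Lemma 3.6], and Section 4 shows that it is necessary.

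**Theorem 1 (Berget–Huang).** *Fix compatible embeddings. Each $u\in T_\alpha$ fixes exactly $X_B(\omega_1(u_1),\dots,\omega_\ell(u_\ell))$ flags of type $B$. Hence, summing over $B$, the triple*
$$\Bigl(\mathrm{Fl}(\beta),\ \sum_{w\in W^\beta}\operatorname{wt}(w;\alpha),\ T_\alpha\Bigr)$$
*exhibits cyclic sieving.*

The Grassmannian theorem and its refinement are the case $\beta=(k,n-k)$. Here $vv'\mapsto\lambda(v,v')$ identifies $W^\beta$ with the diagrams $\lambda$ in a $k\times(n-k)$ box. Let $\lambda^{r,s}$ be the piece of $\lambda$ with row letters in $A_r$ and column letters in $A_s$. It is full for $r>s$, empty for $r<s$, and the diagram of $w^{(r)}$ for $r=s$. By (3),
$$\operatorname{wt}(w;\alpha)=\prod_{r\ge s}\operatorname{wt}_{b_{r1}}(\lambda^{r,s};t_r,t_s).$$
This is the product over cells $\operatorname{wt}(\lambda;\alpha,k)$ of [BH, §2.1], where the summands of $V$ are numbered in the opposite order.

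## 3. The proof

### Step 1. The sum is a product

Let $\gamma$ be a weak composition of $N$ with partial sums $0=\sigma_0\le\sigma_1\le\dots\le\sigma_m=N$. For $0\le j<N$, let $e(j)$ be the least partial sum greater than $j$. Write $x_j=t^{q^j}$.

**Lemma 2.** *The polynomial $M_\gamma(t)=\sum_{w\in W^\gamma}\operatorname{wt}(w;t)$ satisfies*
$$M_\gamma(t)=\prod_{j=0}^{N-1}\frac{x_N-x_j}{x_{e(j)}-x_j}.\tag{6}$$

*Proof.* Call the right side $P$. We discard zero parts of $\gamma$ and induct on $N$, the case $N=0$ being trivial.

Suppose the letter $1$ begins block $a$, so that $w=v1v'$ with $v$ of length $k=\sigma_{a-1}$. Such a word amounts to three independent choices:

- the diagram $\lambda(v,v')$, in a $k\times(N-1-k)$ box;
- the relative order of $v$, in $W^{(\gamma_1,\dots,\gamma_{a-1})}$;
- the relative order of $v'$, in $W^{(\gamma_a-1,\gamma_{a+1},\dots,\gamma_m)}$.

The diagram $\lambda(v,1v')$ is $\lambda(v,v')$ with a full column added on the left. Its weight is therefore $\prod_{j<k}[x_j,x_k]\cdot\operatorname{wt}_k(\lambda(v,v');t^q,t^q)$. Apply induction to each of the three choices, using (3) for the first. By (2), these words contribute
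$$\prod_{j<k}\frac{x_{k+1}-x_{j+1}}{x_k-x_j}\ \prod_{j<k}\frac{x_N-x_{j+1}}{x_{k+1}-x_{j+1}}\ \prod_{j<k}\frac{x_k-x_j}{x_{e(j)}-x_j}\ \prod_{k<j<N}\frac{x_N-x_j}{x_{e(j)}-x_j}
\;=\;P\cdot\frac{x_{\sigma_a}-x_{\sigma_{a-1}}}{x_N-x_0}.$$
The sum over $a$ telescopes to $P$. ∎

Let $B_r$ be the $r$-th row of $B$. A permutation of type $B$ is determined by the relative orders of its subwords $w^{(r)}$, which range independently over the sets $W^{B_r}$. So (4) becomes
$$X_B=\prod_r M_{B_r}(t_r)\prod_{r>s,\ a<a'}R_{b_{ra},\,b_{sa'}}(t_r,t_s).\tag{7}$$

### Step 2. A Lucas-type identity

We set $X_{B'}=0$ if the matrix $B'$ is not integral.

**Proposition 3.** *Let $q\ge2$ be an integer, and let $\zeta_r\in\mathbb C^\times$ satisfy $\zeta_r^{q^{\alpha_r}}=\zeta_r$ for each $r$. Group the indices $r$ into classes $C$ according to the orbit of $\zeta_r$. Let $d_C$ be the size of that orbit, and let $B_C$ be the submatrix of $B$ with rows in $C$. Then*
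$$X_B^{(q)}(\zeta_1,\dots,\zeta_\ell)=\prod_C X^{(q^{d_C})}_{B_C/d_C}(1,\dots,1).\tag{8}$$

*Proof.* We evaluate the two kinds of factor in (7).

*The factors $M$.* Let $\zeta$ have an orbit of size $d$, where $d\mid N$. For $i\ne j$, the polynomial $x_i-x_j$ vanishes at $\zeta$ exactly when $d\mid i-j$. Its derivative there is then $(q^i-q^j)\zeta^{q^j-1}\neq0$. So the numerator of (6) vanishes to order $N/d$, and the denominator to order $\sum_a\lfloor\gamma_a/d\rfloor$. Hence $M_\gamma(\zeta)=0$ unless $d$ divides every $\gamma_a$.

If $d$ divides every $\gamma_a$, then $x_N=x_{e(j)}=\zeta$ at $t=\zeta$. The factors with $d\nmid j$ equal $1$, and l'Hôpital's rule evaluates the others:
$$M^{(q)}_\gamma(\zeta)=\prod_{0\le j<N,\ d\mid j}\frac{q^N-q^j}{q^{e(j)}-q^j}=M^{(q^d)}_{\gamma/d}(1).\tag{9}$$
The second equality is the first one applied to $q^d$, $\gamma/d$ and $\zeta=1$.

Thus both sides of (8) vanish unless every $B_C/d_C$ is integral, which we now assume.

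*The factors $R$.* Each now has the form $R_{h,c}(\xi,\eta)$ with $\xi^{q^h}=\xi$ and $\eta^{q^c}=\eta$. Put $z=y^{q^h}$. Each row of the product (1) telescopes, so
$$R_{h,c}(\xi,y)=\prod_{j=0}^{h-1}\frac{z^{q^c}-\xi^{q^{j+c}}}{z-\xi^{q^j}}=\prod_{j=0}^{h-1}\frac{z^{q^c}-\xi^{q^{j}}}{z-\xi^{q^j}}.$$
The second equality permutes the numerators, since $\xi^{q^j}$ depends only on $j$ modulo $h$.

At $y=\eta$ we have $z^{q^c}=z$. The $j$-th factor is therefore $1$ if $\xi^{q^j}\ne z$, and it is $q^cz^{q^c-1}=q^c$ if $\xi^{q^j}=z$. If $\xi$ and $\eta$ lie in different orbits, the second case never occurs, and $R_{h,c}(\xi,\eta)=1$. If they lie in one orbit of size $d$, it occurs $h/d$ times, and
$$R^{(q)}_{h,c}(\xi,\eta)=q^{ch/d}=R^{(q^d)}_{h/d,\,c/d}(1,1).\tag{10}$$

So the factors of (7) that join different classes equal $1$. By (9) and (10), the factors within a class $C$ become exactly the factors of (7) for $X^{(q^{d_C})}_{B_C/d_C}(1,\dots,1)$. ∎

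### Step 3. The fixed flags factor in the same way

*Proof of Theorem 1.* Group the indices $r$ into classes $C$ according to the minimal polynomial $f_C$ of $u_r$. Put $d_C=\deg f_C$ and $V_C=\bigoplus_{r\in C}V_r$.

By the Chinese remainder theorem, the algebra $\mathbb F_q[u]\subseteq\operatorname{End}(V)$ is the product of the fields $K_C=\mathbb F_q[x]/(f_C)$, with $K_C$ acting on $V_C$. Each $V_r$ with $r\in C$ is a $K_C$-subspace of $V_C$. A subspace of $V$ is fixed by $u$ exactly when it is an $\mathbb F_q[u]$-submodule, that is, a direct sum of $K_C$-subspaces of the $V_C$. So a fixed flag $F$ is the same thing as a tuple of flags $F^C$ in $V_C$ over $K_C$. For $r\in C$, the flags $F$ and $F^C$ induce the same flag on $V_r$. Hence $F$ has type $B$ exactly when each $F^C$ has type $B_C/d_C$ over $K_C$.

Applying (5) over each $K_C$ gives
$$\#\{\text{flags of type }B\text{ fixed by }u\}=\prod_C X^{(q^{d_C})}_{B_C/d_C}(1,\dots,1).\tag{11}$$
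Put $\zeta_r=\omega_r(u_r)$. By compatibility, the classes $C$ are those of Proposition 3. Since $\omega_r$ is injective, the orbit of $\zeta_r$ has size $d_C$ for $r\in C$. So the right sides of (8) and (11) agree. ∎

## 4. An example and two remarks on the statement

Nothing in this section is needed for the proof.

**Example.** Let $q=2$ and $\alpha=\beta=(2,2)$. There are three types, and the sieving polynomial is
$$1+(1+t_1+t_1^2)(1+t_2+t_2^2)(t_2+t_1^2)+(t_2+t_1^4)(t_2^2+t_1^4)(t_2^2+t_1^8)(t_2^4+t_1^8).$$
Let $\zeta$ be a primitive cube root of unity. The values at $(1,1)$, $(\zeta,\zeta)$ and $(\zeta,1)$ are $35$, $5$ and $2$. They count, respectively, all planes in $\mathbb F_2^4$, the $\mathbb F_4$-lines in $\mathbb F_4^2$, and the two planes $V_1,V_2$.

**Compatibility is necessary.** Suppose it fails for elements $u_r,u_s$ with $r>s$. Then exactly one of the relations "same minimal polynomial" and "images in the same orbit" holds. Either relation forces $u_r$ and $u_s$ to have the same degree $d$. Neither element is $1$, since otherwise both would be $1$ and both relations would hold.

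Set the other coordinates of $u$ equal to $1$, and take $\beta=(d,n-d)$. Formulas (8) and (11) remain valid, but their classes differ: $\{r\}$ and $\{s\}$ are merged in exactly one of them. By (7), merging multiplies the term of type $B$ by $q^{b_{r1}b_{s2}/d}\ge1$. All terms are nonnegative, and this factor exceeds $1$ for the nonzero term with $b_{r1}=d$. So cyclic sieving fails on this Grassmannian. Theorem 1 therefore covers every choice of embeddings for which the assertion holds on all Grassmannians of $V$.

**A misprint.** The display defining $\operatorname{wt}(F_{rs};t_r,t_s)$ in [BH, §4.4] has misprinted exponents and index ranges. Read literally, it gives $1+[t_2^2,t_1^2]$ for $\alpha=\beta=(1,1)$. For $q=3$ this has value $4$ at $u=(1,-1)$, which fixes only two lines. In (4) we use the intended weight $R_{h,c}$. It is the weight computed in the example directly after that display, and the one used for Grassmannians in [BH, §2.1].

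## References

- **[BF]** L. Brickman and P. A. Fillmore, *The invariant subspace lattice of a linear transformation*, Canad. J. Math. 19 (1967), 810–822.
- **[BH]** A. Berget and J. Huang, *Cyclic sieving of finite Grassmannians and flag varieties*, arXiv:1106.1928 (2011). Numbering and remarks refer to the arXiv text.
- **[HR]** F. Hivert and V. Reiner, *A multivariate "inv" hook formula for forests*, arXiv:1107.3508 (2011).
- **[Ram]** S. Ram, *Subspace profiles over finite fields and $q$-Whittaker expansions of symmetric functions*, arXiv:2309.16607 (2023).
- **[RS]** V. Reiner and D. Stanton, *$(q,t)$-analogues and $GL_n(\mathbb F_q)$*, J. Algebraic Combin. 31 (2010), 411–454.
- **[RSW]** V. Reiner, D. Stanton and D. White, *The cyclic sieving phenomenon*, J. Combin. Theory Ser. A 108 (2004), 17–50.
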